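\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\is}{\mathrm{is}}
\newcommand{\de}{\mathrm{de}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\oW}{\overline{\mathcal{W}}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\begin{center}
{\large\bf Woven Families of Rectangles and the Symmetry\\ of Crossings and Nestings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Chen, Guo and Pang proved that the joint distribution of the crossing and nesting numbers of linked partitions with given endpoints is symmetric. This is a statement about chains in fillings of a staircase with at most one $1$ per column. Guo and Poznanovi\'c extended the symmetry to stack polyominoes, and Bloom and Saracino extended it to moon polyominoes. We determine all finite sets of cells for which the theorem of Chen, Guo and Pang holds: they are the diagrams in which any two intersecting maximal rectangles have nested sets of rows. Such diagrams need not be convex or simply connected. We also remove the restriction to one $1$ per column, by allowing one of the two chains to take vertical steps. Among the pairs of strict and weak chain types, we determine all those that give a symmetry for arbitrary $01$-fillings. These results come from one invariance theorem, proved by Hecke insertion in the $K$-Knuth algebra. Finally, we characterize the diagrams on which an inequality survives in place of the symmetry. This includes the skew shape conjecture of Jel\'{\i}nek and Karpilovskij.
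\end{abstract}

\noindent{\bf Keywords:} Linked partition, crossing, nesting, filling, Hecke insertion

\vspace{6pt}
\noindent{\bf AMS Classifications:} 05A05, 05A19, 05E05, 13P10

\section{Introduction}

Hecke insertion, due to Buch, Kresch, Shimozono, Tamvakis and Yong \cite{BKSTY}, is a $K$-theoretic form of the Robinson--Schensted algorithm. Thomas and Yong \cite{TY} found that it measures the longest strictly increasing and the longest strictly decreasing subwords of a word at the same time. Chen, Guo and Pang \cite{CGP} used this to carry the symmetry between crossings and nestings of set partitions \cite{CDDSY} over to linked partitions. In this paper we find the exact class of shapes on which their theorem is valid, and we extend it to arbitrary $01$-fillings of these shapes.

A linked partition of $[n]=\{1,\ldots,n\}$ may be viewed as a set of arcs $(i,j)$, $1\le i<j\le n$, with distinct right-hand endpoints. Arcs $(i_1,j_1),\ldots,(i_k,j_k)$ with $i_1<\cdots<i_k$ are a $k$-crossing if $i_k<j_1<\cdots<j_k$, and a $k$-nesting if $i_k<j_k<\cdots<j_1$. The sizes of the largest crossing and the largest nesting are written $\mathrm{cr}$ and $\mathrm{ne}$.

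\begin{theorem}[Chen, Guo and Pang \cite{CGP}]\label{cgp}
The distribution of $(\mathrm{cr},\mathrm{ne})$ is symmetric on the linked partitions of $[n]$ whose left-hand endpoints form a given set $S$ and whose right-hand endpoints form a given set $T$.
\end{theorem}

Following Krattenthaler \cite{Kr}, we pass to fillings. The cell $(i,j)\in\mathbb Z^2$ lies in row $i$ and column $j$, where rows are numbered upward and columns from left to right. A \emph{diagram} is any finite set $D$ of cells. A \emph{rectangle} is a product $R=I_R\times J_R$ of two nonempty finite intervals. A $01$-filling of $D$, or simply a \emph{filling}, is a subset $F\subseteq D$.

Let $(i_1,j_1),\ldots,(i_k,j_k)$ be distinct cells of $F$ that lie in a common rectangle contained in $D$, with $j_1\le\cdots\le j_k$. They form an \emph{increasing chain} if $i_1\le\cdots\le i_k$, and a \emph{decreasing chain} if $i_1\ge\cdots\ge i_k$. We consider four types of chains:
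\begin{center}
\begin{tabular}{cl}
$s$ & the rows are distinct and the columns are distinct (strict);\\
$v$ & the rows are distinct (vertical steps are allowed);\\
$h$ & the columns are distinct (horizontal steps are allowed);\\
$w$ & no further condition (weak).
\end{tabular}
\end{center}
Let $\inc_x(F)$ and $\dec_x(F)$ be the greatest lengths of increasing and decreasing chains of type $x$. The subscript $s$ is usually omitted. Let $L_D(S,T)$ be the set of fillings of $D$ whose set of nonempty rows is $S$, and which have one cell in each column of $T$ and no other cells.

A simple graph on $[n]$ is a filling of the staircase $\{(i,j):1\le i<j\le n\}$, and then $\mathrm{cr}=\inc$ and $\mathrm{ne}=\dec$. So Theorem \ref{cgp} says that $(\inc,\dec)$ is symmetrically distributed on $L_D(S,T)$ when $D$ is a staircase.

A \emph{moon polyomino} is a diagram whose rows and columns are intervals and whose columns, as sets of row indices, are totally ordered by inclusion. Guo and Poznanovi\'c \cite{GP} considered fillings with a given number of cells and at most one cell per column. They showed that for a stack polyomino, that is, a left-justified moon polyomino, the distribution of $(\inc,\dec)$ depends only on the multiset of row lengths, and hence is symmetric. Guo and Li \cite{GL} gave another proof of this symmetry. Guo and Poznanovi\'c conjectured the same for all moon polyominoes, and Bloom and Saracino \cite{BlS} proved it. To our knowledge this is the strongest earlier extension of Theorem \ref{cgp}.

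We say that two maximal rectangles of $D$ \emph{overlap} if they have a common cell and neither of their row sets contains the other. A diagram without overlaps is called \emph{locally moon}. Moon polyominoes are locally moon. So is every bargraph, that is, every sequence of bottom-justified columns of arbitrary heights, and so is a rectangle with a rectangular hole. Our main result is the following characterization.

\begin{theorem}\label{main}
For any diagram $D$, the following are equivalent.
\begin{itemize}
\item[(a)] $D$ is locally moon.
\item[(b)] For all $S$ and $T$, the distribution of $(\inc,\dec)$ on $L_D(S,T)$ is symmetric.
\item[(c)] Whenever $|S|=|T|=3$, the statistics $\inc$ and $\dec$ are equidistributed on $L_D(S,T)$.
\end{itemize}
\end{theorem}

The condition of one cell per column cannot just be dropped. Answering a question of Krattenthaler, de Mier \cite{dM} found a Ferrers diagram on whose $01$-fillings $(\inc,\dec)$ is not symmetrically distributed. However, the types $s$ and $v$ agree on $L_D(S,T)$, so there is more than one candidate for an extension to all fillings. The next theorem decides every such candidate.

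\begin{theorem}\label{types}
Let $x,y\in\{s,v,h,w\}$.
\begin{itemize}
\item[(a)] Suppose that $x\ne y$ and that neither is $w$. Then, for every locally moon diagram $D$ and every $m$, the pairs $(\inc_x,\dec_y)$ and $(\dec_x,\inc_y)$ are equidistributed on the fillings of $D$ with $m$ cells. If $\{x,y\}=\{s,v\}$, this remains true when all column sums and the set of nonempty rows are prescribed.
\item[(b)] For every other choice of $x$ and $y$, the equidistribution fails for some Ferrers diagram and some $m$.
\end{itemize}
\end{theorem}

The pair $\{v,h\}$ belongs to the classical Robinson--Schensted--Knuth theory. It was treated by Krattenthaler \cite{Kr} for Ferrers diagrams and by Rubey \cite{Ru} for moon polyominoes. Rubey also proved the equidistribution of the single statistics $\inc$ and $\dec$ on $01$-fillings of moon polyominoes. We know of no earlier result on the joint distribution for $\{s,v\}$ with arbitrary column sums, even for the staircase.

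When $D$ has overlaps, an inequality may remain. An overlap is \emph{rising} if the rectangle that starts lower also starts farther to the left, and \emph{falling} otherwise. For a filling by nonnegative integers, $\inc$ and $\dec$ refer to the set of nonzero entries.

\begin{theorem}\label{ineq}
For any diagram $D$, the following are equivalent.
\begin{itemize}
\item[(a)] $D$ has no falling overlap.
\item[(b)] For every $k\ge1$ and all prescribed row and column sums, $D$ has at least as many nonnegative integer fillings with $\inc<k$ as with $\dec<k$.
\end{itemize}
\end{theorem}

For skew shapes with all sums equal to $1$, statement (b) is the skew shape conjecture of Jel\'{\i}nek and Karpilovskij \cite{JK}. They proved it, with equality, for the skew shapes that avoid a certain dented $3\times3$ shape, and they noted that equality fails on the dented shape. Our proof that (c) implies (a) in Theorem \ref{main} adapts their example. The skew shape case of Theorem \ref{ineq} needs only a classical Gr\"obner basis theorem, while the general case also uses our invariance theorem.

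Two remarks on the scope of these results are in order. Our proofs are algebraic and, unlike those in \cite{BlS,CGP,GP}, they do not give explicit bijections. Also, as in \cite{BlS,GP}, we require a chain to lie in a rectangle inside $D$. For nonconvex diagrams this differs from the convention of Poznanovi\'c and Yan \cite{PY}, who require only that the submatrix spanned by the chain lie in $D$.

Section 2 introduces woven families of rectangles. In Section 3 we recall Hecke insertion and derive the algebraic facts that we need. Section 4 contains the invariance theorem, the proof of Theorem \ref{types}, and the positive part of Theorem \ref{main}. In Section 5 we treat diagrams with overlaps, completing the proof of Theorem \ref{main} and proving Theorem \ref{ineq}.

\section{Woven families of rectangles}

In this section we define the structure that takes the place of the boundary path of a Ferrers diagram. For rectangles $R$ and $R'$, write
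\[
R\succeq R'\quad\text{if}\quad I_R\supseteq I_{R'}\ \text{ and }\ J_R\subseteq J_{R'} .
\]
In this case $R\cap R'=I_{R'}\times J_R$. A finite family $\cW$ of rectangles is \emph{woven} if any two of its members are disjoint or comparable.

\begin{lemma}\label{overlap}
Two intersecting maximal rectangles of a diagram are comparable if their row sets are nested, and also if their column sets are nested. Hence a diagram is locally moon if and only if its maximal rectangles form a woven family.
\end{lemma}

\begin{proof}
If $I_R\subseteq I_{R'}$, then $I_R\times(J_R\cup J_{R'})$ is a rectangle of the diagram that contains $R$. By maximality $J_{R'}\subseteq J_R$, so $R'\succeq R$. The argument for columns is the same.
\end{proof}

It follows that an overlap consists of rectangles
\begin{equation}\label{form}
R=[a,b]\times[c,d],\qquad R'=[a',b']\times[c',d'],\qquad a<a'\le b<b',
\end{equation}
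with $c<c'\le d<d'$ if it is rising, and $c'<c\le d'<d$ if it is falling.

In a moon polyomino, the row set of a maximal rectangle is that of the shortest column passing through it, so there is no overlap. Conversely, the union of a chain of rectangles under $\succeq$ is a moon polyomino. Thus $D$ is locally moon exactly when, for each cell, the rectangles of $D$ through that cell have a moon polyomino as their union. This explains the name.

Let $\cW$ be woven, and let $(i,j)$ be a cell of its union. The members containing this cell form a chain, with greatest element $R^+$ and least element $R^-$, say. We call $I_{R^+}\times\{j\}$ the \emph{column strip} and $\{i\}\times J_{R^-}$ the \emph{row strip} of the cell. Let $\oW$ consist of the members of $\cW$ and all the strips, ordered by $\succeq$.

\begin{proposition}\label{structure}
The family $\oW$ is woven, and it has the following properties.
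\begin{itemize}
\item[(i)] Its maximal elements are the column strips, and its minimal elements are the row strips. The strips of either kind partition $\bigcup\cW$.
\item[(ii)] If $R\in\oW$ is not minimal, the row sets of the elements covered by $R$ partition $I_R$.
\item[(iii)] If $R\in\oW$ is not maximal, the column sets of the elements covering $R$ partition $J_R$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $C=I_{R^+}\times\{j\}$ be the column strip of $(i,j)$, and suppose that $R\in\cW$ meets $C$. Then $R$ is comparable with $R^+$. If $R\succeq R^+$, then $R$ contains $(i,j)$, and so $R=R^+$. Thus $R\preceq R^+\preceq C$ in all cases. In particular, $C$ is the column strip of each of its cells, so the column strips partition $\bigcup\cW$. Likewise the row strips partition $\bigcup\cW$, and a row strip lies below every member of $\cW$ that it meets. If a row strip $B$ and a column strip $C$ share a cell, then $B\preceq R\preceq C$ for any $R\in\cW$ containing that cell. Hence $\oW$ is woven, and each of its members lies between the two strips of any of its cells. Since disjoint rectangles are incomparable, (i) follows.

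Two elements covered by $R$ are incomparable, and therefore disjoint. Their column sets both contain $J_R$, so their row sets are disjoint. Now let $i\in I_R$, and let $B$ be the row strip of a cell of $R$ in row $i$. If $R$ is not minimal, then $B\prec R$, so $B\preceq R'$ for some $R'$ covered by $R$. Then $i\in I_{R'}$. This proves (ii), and (iii) follows by exchanging rows and columns.
\end{proof}

\section{The Hecke insertion algorithm and sums of tableaux}

In this section we show that three operations on sums of words can be carried out in one polynomial ring, independently of the alphabet. The operations are concatenation, splitting the alphabet into intervals, and selecting words by their longest monotone subwords.

The method of commuting elementary symmetric functions in noncommuting letters goes back to Lascoux and Sch\"utzenberger \cite{LS} and to Fomin and Greene \cite{FG}. Products and coproducts of $K$-Knuth classes were studied by Patrias and Pylyavskyy \cite{PP}.

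We work in two settings in parallel. In both, $\de(u)$ is the greatest length of a strictly decreasing subword of the word $u$.

\medskip
\noindent{\bf The Hecke setting.} A tableau is a Young tableau with strictly increasing rows and columns, and $\is(u)$ is the greatest length of a strictly increasing subword of $u$. The congruence $\equiv$ is the $K$-Knuth equivalence of Buch and Samuel \cite{BuS}, generated by
\[
xzy\equiv zxy,\quad yxz\equiv yzx\quad(x<y<z),\qquad xx\equiv x,\qquad xyx\equiv yxy .
\]

\noindent{\bf The classical setting.} A tableau is a semistandard Young tableau, $\is(u)$ is the greatest length of a weakly increasing subword of $u$, and $\equiv$ is Knuth equivalence. This setting is needed only for the pair $\{v,h\}$ in Theorem \ref{types}.

\medskip
Tableaux are drawn in English notation, and $\row(Y)$ is the word obtained by reading the rows of $Y$ from left to right, starting with the bottom row. Let $u|_I$ be the subword of $u$ formed by the letters in $I$. The following facts hold in both settings.
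\begin{itemize}
\item[(A)] If $u\equiv u'$, then $u|_I\equiv u'|_I$ for every interval $I$, and $u$ and $u'$ have the same set of letters and the same values of $\is$ and $\de$.
\item[(B)] If $Y$ has shape $\lambda$, then $\is(\row(Y))=\lambda_1$ and $\de(\row(Y))=\ell(\lambda)$, the number of rows.
\end{itemize}
For the classical setting see \cite[Chapters 2 and 3]{Fu}. In the Hecke setting, (A) is a direct check on the four relations; see \cite[Lemma 5.5]{BuS} and \cite[Section 2]{BlS}. For (B), note that an increasing subword of $\row(Y)$ uses each column at most once, that a decreasing subword uses each row at most once, and that the first row and the first column attain these bounds.

Hecke insertion of a letter $x$ into a tableau $Y$ returns a triple $(Z,c,\alpha)$, where $Z$ is a tableau, $c$ is a corner of $Z$, and $\alpha\in\{0,1\}$. The shape of $Y$ is that of $Z$ if $\alpha=0$, and that of $Z$ with $c$ removed if $\alpha=1$. We use only the following properties.

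\begin{theorem}\label{hecke}
In the Hecke setting:
\begin{itemize}
\item[(i)] The map $(Y,x)\mapsto(Z,c,\alpha)$ is a bijection onto the set of all such triples.
\item[(ii)] If $x_1$ and then $x_2$ are inserted, with corners $c_1$ and $c_2$, then $c_2$ is in a strictly lower row than $c_1$ if and only if $x_1>x_2$.
\item[(iii)] $\row(Z)\equiv\row(Y)\,x$.
\end{itemize}
\end{theorem}

Parts (i) and (ii) are Theorem 4 and Lemma 2 of \cite{BKSTY}, transposed from column insertion to row insertion. Part (iii) holds because words with the same insertion tableau are $K$-Knuth equivalent (see \cite{BuS} and \cite[Theorem 2.16]{PP}), and the insertion tableau of $\row(Y)$ is $Y$.

For a finite interval $I$, let $\cA(I)$ be the monoid algebra over $\mathbb Z$ whose basis consists of the classes $[u]$ of words on $I$. Put
\[
g_\lambda(I)=\sum_Y[\row(Y)],\qquad
e_k(I)=g_{(1^k)}(I)=\sum_{x_1>\cdots>x_k}[x_1\cdots x_k],
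\]
where $Y$ runs over the tableaux of shape $\lambda$ with entries in $I$, and the $x_t$ lie in $I$. In particular $e_0(I)=1$.

\begin{lemma}\label{pieri}
In either setting there are integers $p^\lambda_{\mu,k}$, independent of $I$, such that
\begin{equation}\label{eqpieri}
g_\mu(I)\,e_k(I)=\sum_{|\lambda|\le|\mu|+k}p^\lambda_{\mu,k}\,g_\lambda(I).
\end{equation}
When $|\lambda|=|\mu|+k$, the coefficient is $1$ if $\lambda/\mu$ is a vertical strip and $0$ otherwise. Moreover, the elements $e_k(I)$ commute with each other.
\end{lemma}

\begin{proof}
Consider the Hecke setting. Let $p^\lambda_{\mu,k}$ count the sequences of shapes $\mu=\lambda^0,\ldots,\lambda^k=\lambda$, together with a corner $c_t$ of $\lambda^t$ for each $t\ge1$, such that $\lambda^{t-1}$ is $\lambda^t$ or $\lambda^t\setminus\{c_t\}$, and each $c_{t+1}$ is in a strictly lower row than $c_t$. By Theorem \ref{hecke}(i) and (ii), successive insertion is a bijection from the pairs $(Y,\,x_1>\cdots>x_k)$ with $Y$ of shape $\mu$ to the pairs formed by such a sequence and a tableau $Z$ of its final shape. By (iii), $\row(Z)\equiv\row(Y)x_1\cdots x_k$. By (A), the bijection therefore restricts to entries in $I$. This gives \eqref{eqpieri}. If $|\lambda|=|\mu|+k$, every step adds a square, and the sequence adds a vertical strip from top to bottom.

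Now let $k,l\ge1$, and consider a sequence of $l$ steps starting from $(1^k)$. It first adds $j$ squares to the second column, where $0\le j\le\min(k,l)$. If $j<\min(k,l)$, it may then spend one step on the existing corner in row $k$ of the first column. All remaining steps add squares to the first column. Writing $\langle p,q\rangle$ for the shape with columns of lengths $p$ and $q$, we obtain
\begin{equation}\label{ee}
e_k(I)e_l(I)=\sum_{j=0}^{\min(k,l)}g_{\langle k+l-j,\,j\rangle}(I)
+\sum_{j=0}^{\min(k,l)-1}g_{\langle k+l-1-j,\,j\rangle}(I),
\end{equation}
which is symmetric in $k$ and $l$.

In the classical setting the same proof applies to Schensted insertion, by the row bumping lemma \cite[Section 1.1]{Fu}. Here every step adds a square, so the second sum in \eqref{ee} is absent.
\end{proof}

Let $\Lambda=\mathbb Z[e_1,e_2,\ldots]$ be a commutative polynomial ring, and put $e_0=1$. By Lemma \ref{pieri} there is a ring homomorphism
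\[
\ev_I:\Lambda\to\cA(I),\qquad e_k\mapsto e_k(I).
\]
Let $\Pi_{a,b}$ be the linear map on $\cA(I)$ that fixes $[u]$ if $(\is(u),\de(u))=(a,b)$ and sends it to $0$ otherwise. If $I$ is partitioned into intervals $I_1,\ldots,I_q$, listed in any order, define the ring homomorphism
\[
\rho:\cA(I)\to\cA(I_1)\otimes\cdots\otimes\cA(I_q),\qquad
[u]\mapsto[u|_{I_1}]\otimes\cdots\otimes[u|_{I_q}].
\]
Both maps are well defined by (A). Finally, let $\Delta_q:\Lambda\to\Lambda^{\otimes q}$ be the ring homomorphism with
\[
\Delta_q(e_k)=\sum_{k_1+\cdots+k_q=k}e_{k_1}\otimes\cdots\otimes e_{k_q}.
\]
Its values are invariant under permutations of the tensor factors.

\begin{proposition}\label{lift}
In either setting:
\begin{itemize}
\item[(i)] $\rho\circ\ev_I=(\ev_{I_1}\otimes\cdots\otimes\ev_{I_q})\circ\Delta_q$.
\item[(ii)] There are linear maps $\pi_{a,b}:\Lambda\to\Lambda$ such that $\Pi_{a,b}\circ\ev_I=\ev_I\circ\pi_{a,b}$ for every $I$.
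\end{itemize}
\end{proposition}

\begin{proof}
Both sides of (i) are ring homomorphisms. They agree on $e_k$, because choosing a subset of $I$ amounts to choosing a subset of each $I_t$.

For a partition $\nu$, put $e_\nu=e_{\nu_1}e_{\nu_2}\cdots$. Iterating \eqref{eqpieri} from $g_\emptyset(I)=1$ gives
\[
\ev_I(e_\nu)=\sum_{|\lambda|\le|\nu|}M_{\nu\lambda}\,g_\lambda(I),
\]
with integers $M_{\nu\lambda}$ independent of $I$. For $|\lambda|=|\nu|$, the number $M_{\nu\lambda}$ counts the ways to build $\lambda$ from vertical strips of sizes $\nu_1,\nu_2,\ldots$, so it is the Kostka number $K_{\lambda'\nu}$. The Kostka matrix is unitriangular. Hence $M$ is block triangular, with finite diagonal blocks that are invertible over $\mathbb Z$. The elements
\[
\gamma_\lambda=\sum_{|\nu|\le|\lambda|}(M^{-1})_{\lambda\nu}\,e_\nu
\]
therefore form a basis of $\Lambda$, and $\ev_I(\gamma_\lambda)=g_\lambda(I)$ for every $I$. Let $\pi_{a,b}$ fix $\gamma_\lambda$ if $(\lambda_1,\ell(\lambda))=(a,b)$ and send it to $0$ otherwise. By (B), the identity in (ii) holds on each $\gamma_\lambda$.
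\end{proof}

For example, in the Hecke setting $\gamma_{(1)}=e_1$, $\gamma_{(1,1)}=e_2$ and $\gamma_{(2)}=e_1^2-e_2-e_1$. Up to signs and conjugation, the $\gamma_\lambda$ are the dual stable Grothendieck polynomials of Lam and Pylyavskyy \cite{LP}, but we shall not use this.

\section{Woven families and fillings}

In this section we show that the enumeration of fillings of a woven family depends only on an abstract poset. The symmetry follows because this poset is unchanged by a reflection.

For a filling $F$ and a rectangle $R$, let $u_R(F)$ be the word of row indices of the cells of $F\cap R$. The columns are read from left to right, and each column is read from top to bottom. Write $\inc_x(F;R)$ and $\dec_x(F;R)$ for the chain statistics of $F\cap R$ as a filling of $R$. Since every column contributes a strictly decreasing word,
\begin{equation}\label{dictionary}
\bigl(\is(u_R(F)),\,\de(u_R(F))\bigr)=
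\begin{cases}
(\inc_s(F;R),\,\dec_v(F;R))&\text{in the Hecke setting},\\
(\inc_h(F;R),\,\dec_v(F;R))&\text{in the classical setting}.
\end{cases}
\end{equation}

Let $\cW$ be woven. The \emph{profile} of a filling $F$ of $\bigcup\cW$ is the function that assigns the pair \eqref{dictionary} to each $R\in\oW$. On a column strip, the second entry of the pair is the number of cells of $F$ in the strip. On a row strip, the pair shows whether $F$ meets the strip. So the profile determines the column sums and the set of nonempty rows of $F$.

\begin{theorem}\label{invariance}
Fix one of the two settings. Let $\cW$ be a woven family, and label each $R\in\oW$ by a pair $(a_R,b_R)$ of nonnegative integers. The number of fillings of $\bigcup\cW$ with this profile depends only on the isomorphism class of the labelled poset $\oW$.
\end{theorem}

\begin{proof}
List the elements of $\oW$ as $R_1,\ldots,R_N$, so that $R_p\succ R_q$ implies $p<q$. For $0\le t\le N$, let $\mathcal F_t$ be the set of fillings of $D_t=R_1\cup\cdots\cup R_t$ that have the prescribed pairs on $R_1,\ldots,R_t$. Let $E_t$ be the set of pairs $(R_p,R_q)$ such that $R_p$ covers $R_q$ and $p\le t<q$. Define
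\[
\Phi_t=\sum_{F\in\mathcal F_t}\ \bigotimes_{(Q,Q')\in E_t}[u_{Q\cap Q'}(F)]
\ \in\ \bigotimes_{(Q,Q')\in E_t}\cA(I_{Q'}).
\]
The sets $E_0$ and $E_N$ are empty. Thus $\Phi_0=1$, and $\Phi_N$ is the number of fillings in the theorem. With $R=R_t$, we pass from $\Phi_{t-1}$ to $\Phi_t$ in three steps.

\smallskip
\noindent Step 1: We create a tensor factor that holds $[u_R(F)]$. There are two cases.

If $R$ is maximal, it is a column strip. It is disjoint from $D_{t-1}$, since an earlier rectangle that met $R$ would lie above it in the poset. A filling with the prescribed pair on $R$ has $b_R$ cells there, and these are chosen independently of the filling of $D_{t-1}$. So we tensor $\Phi_{t-1}$ with $e_{b_R}(I_R)$.

If $R$ is not maximal, let $Q_1,\ldots,Q_r$ be the elements covering it, from left to right. All the pairs $(Q_i,R)$ belong to $E_{t-1}$. By Proposition \ref{structure}(iii), we have $D_t=D_{t-1}$ and
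\[
u_R(F)=u_{Q_1\cap R}(F)\cdots u_{Q_r\cap R}(F).
\]
So we multiply these $r$ tensor factors in $\cA(I_R)$, in this order.

\smallskip
\noindent Step 2: We apply $\Pi_{a_R,b_R}$ to the new factor. The terms that remain are those with $F\in\mathcal F_t$.

\smallskip
\noindent Step 3: If $R$ is not minimal, let $Q'_1,\ldots,Q'_q$ be the elements that it covers. Their row sets partition $I_R$ by Proposition \ref{structure}(ii), and $u_{R\cap Q'_i}(F)$ is the restriction of $u_R(F)$ to $I_{Q'_i}$. So we apply $\rho$ to the new factor. If $R$ is minimal, we instead apply the homomorphism $\cA(I_R)\to\mathbb Z$ that sends every class to $1$. In both cases the result is $\Phi_t$.

\smallskip
We now imitate these steps in $\Lambda$, defining $\Psi_t\in\Lambda^{\otimes E_t}$ from $\Psi_0=1$. In Step 1, tensor with $e_{b_R}$ if $R$ is maximal, and otherwise multiply the factors indexed by the pairs $(Q_i,R)$. In Step 2, apply $\pi_{a_R,b_R}$. In Step 3, apply $\Delta_q$ if $R$ is not minimal. If $R$ is minimal, apply the ring homomorphism $\Lambda\to\mathbb Z$ with $e_1\mapsto1$ and $e_k\mapsto0$ for $k\ge2$.

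The maps $\ev_I$ carry each of these operations to the corresponding operation above. For Step 1, this holds because $\ev_{I_R}$ is a ring homomorphism. For Step 2, and for Step 3 at a nonminimal element, it is Proposition \ref{lift}. At a minimal element it holds because $I_R$ has only one letter. By induction,
\[
\Phi_t=\Bigl(\bigotimes_{(Q,Q')\in E_t}\ev_{I_{Q'}}\Bigr)(\Psi_t),
\]
and in particular $\Phi_N=\Psi_N$.

Multiplication in $\Lambda$ is commutative, and the values of $\Delta_q$ are symmetric tensors. So the construction of $\Psi_N$ does not use the order of the $Q_i$ or of the $Q'_i$. It uses only the covering relations, the labels and the list $R_1,\ldots,R_N$. An isomorphism of labelled posets carries all of these along, and the theorem follows.
\end{proof}

We use Theorem \ref{invariance} in the following form.

\begin{corollary}\label{permute}
Let $\cW$ be woven. Let $f(i,j)=(\sigma(i),\tau(j))$, where $\sigma$ and $\tau$ are permutations of $\mathbb Z$, and suppose that $f(R)$ is a rectangle for each $R\in\cW$. Then $f(\cW)$ is woven. In either setting, there is a bijection between the fillings of $\bigcup\cW$ and those of $\bigcup f(\cW)$ that preserves profiles when each $R\in\oW$ is identified with $f(R)$.
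\end{corollary}

\begin{proof}
The map $f$ preserves intersections, as well as inclusions of row sets and of column sets. Hence it takes strips to strips, and it induces an isomorphism from $\oW$ to $\overline{f(\cW)}$.
\end{proof}

Two moon polyominoes with the same multiset of row lengths differ by such a map $f$. By convexity, their maximal rectangles are their maximal subsets of the form $A\times B$, and $f$ preserves these. Restricted to fillings with at most one cell per column, Corollary \ref{permute} therefore gives the theorem of Bloom and Saracino \cite{BlS}.

The next theorem exchanges increasing and decreasing chains in all members of a woven family at once.

\begin{theorem}\label{symmetry}
Let $D$ be any diagram, let $\cW$ be a woven family of rectangles contained in $D$, and let $x\in\{s,h\}$. There is a permutation $\phi$ of the set of fillings of $D$ that preserves the column sums and the set of nonempty rows, and that satisfies
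\[
\inc_x(\phi(F);R)=\dec_x(F;R),\qquad \dec_v(\phi(F);R)=\inc_v(F;R)
\]
for all $F$ and all $R\in\cW$.
\end{theorem}

\begin{proof}
Adding the uncovered cells of $D$ to $\cW$ as $1\times1$ rectangles, we may assume that $\bigcup\cW=D$. Use the Hecke setting if $x=s$ and the classical setting if $x=h$. The reflection $f(i,j)=(i,-j)$ exchanges increasing and decreasing chains of each type. By Corollary \ref{permute}, there is a profile-preserving bijection $\theta$ from the fillings of $f(D)$ to those of $D$. By \eqref{dictionary}, the map $\phi(F)=\theta(f(F))$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{types}]
The assertions for $(x,y)$ and for $(y,x)$ are equivalent.

(a) Let $\cW$ be the family of maximal rectangles of $D$, which is woven by Lemma \ref{overlap}. Every chain lies in a member of $\cW$. Taking maxima over $\cW$ in Theorem \ref{symmetry} gives the cases $\{s,v\}$ and $\{h,v\}$, with the stated refinement. The transposition $(i,j)\mapsto(j,i)$ preserves woven families. It sends increasing chains to increasing chains and decreasing chains to decreasing chains, while exchanging the types $v$ and $h$. This gives the case $\{s,h\}$.

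(b) The case $x=y=s$ is de Mier's counterexample \cite{dM}. Up to transposition, two cases remain.

\smallskip
\noindent Case 1: $x=y=h$. Let $D=([3]\times[4])\setminus\{(3,4)\}$ and $m=5$. Suppose that one of $\inc_h(F)$ and $\dec_h(F)$ equals $4$ and the other equals $2$. The chain of length $4$ lies in the two bottom rows, and no row holds three cells. Hence $F$ consists of one cell $(3,j)$ together with either
\[
\{(1,1),(1,2),(2,3),(2,4)\}\qquad\text{or}\qquad\{(2,1),(2,2),(1,3),(1,4)\}.
\]
In the first case, all three values of $j$ give $(\inc_h,\dec_h)=(4,2)$. In the second case, $j=1$ and $j=2$ give $(2,4)$, while $j=3$ gives $(3,4)$. So the value $(4,2)$ occurs three times and the value $(2,4)$ occurs twice.

\smallskip
\noindent Case 2: One of $x$ and $y$ is $w$. It suffices to show that $\inc_w$ and $\dec_w$ are not equidistributed. Let $D=([3]\times[3])\setminus\{(3,3)\}$ and $m=5$.

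We have $\inc_w(F)\le2$ if and only if $F$ is a union of two antichains in the componentwise order. One of them must be $\{(3,1),(2,2),(1,3)\}$, and the other is $\{(2,1),(1,2)\}$ or $\{(3,2),(2,3)\}$. So there are two such fillings.

Now suppose that $\dec_w(F)\le2$. Put $A=[3]\times[2]$ and $B=[2]\times[3]$. The set $F\cap A$ is a union of two strict increasing chains. So it has at most four cells, with equality only for $\{(1,1),(2,2),(2,1),(3,2)\}$. In that event the fifth cell lies in column $3$, and it extends $(2,1),(2,2)$ to a decreasing chain of length $3$. Thus $|F\cap A|\le3$, and by transposition $|F\cap B|\le3$. It follows that $F$ contains $(1,3)$, $(2,3)$, $(3,1)$ and $(3,2)$. The fifth cell can then lie neither in column $2$ nor in row $2$, so it is $(1,1)$. Hence there is at most one such filling.
\end{proof}

Since the types $s$ and $v$ agree on $L_D(S,T)$, Theorem \ref{types}(a) shows that (a) implies (b) in Theorem \ref{main}.

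For the staircase, we obtain an extension of Theorem \ref{cgp} to all simple graphs. Define $\mathrm{cr}^*$ and $\mathrm{ne}^*$ in the same way as $\mathrm{cr}$ and $\mathrm{ne}$, but allow the arcs to share right-hand endpoints. These are the statistics $\inc_v$ and $\dec_v$.

\begin{corollary}\label{graphs}
Consider the simple graphs on $[n]$ whose left-hand endpoints form a given set $S$, and in which each vertex $j$ is the right-hand endpoint of a given number $d_j$ of arcs. On these graphs, $(\mathrm{cr},\mathrm{ne}^*)$ and $(\mathrm{ne},\mathrm{cr}^*)$ are equidistributed.
\end{corollary}

Theorem \ref{cgp} is the case in which all $d_j\le1$. The stars may be needed as soon as a single $d_j$ equals $2$. For example, take $n=6$, $S=\{1,2,3,4\}$ and $(d_1,\ldots,d_6)=(0,0,0,1,2,1)$. The graph with arcs $16,25,34,45$ has $(\mathrm{cr},\mathrm{ne})=(1,3)$. The only graph with $\mathrm{cr}=3$ has arcs $14,25,36,45$, and it has $\mathrm{ne}=2$.

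\section{Diagrams with overlaps}

In this section we show that a single overlap destroys the symmetry, and we prove Theorem \ref{ineq}. All chains are now strict.

\begin{lemma}\label{dent}
If $D$ has a rising overlap, there are $3$-element sets $S$ and $T$ such that $L_D(S,T)$ contains exactly one more filling with $\inc=1$ than with $\dec=1$. If $D$ has a falling overlap, the same holds with $\inc$ and $\dec$ exchanged.
\end{lemma}

\begin{proof}
By reflection it suffices to treat a rising overlap \eqref{form}. Take $S=\{a,b,b'\}$ and $T=\{c,d,d'\}$. The members of $L_D(S,T)$ are the permutation matrices on $S\times T$ that lie in $D$. Neither $[b,b']\times[c,d]$ nor $[a,b]\times[d,d']$ is contained in $D$, since either would enlarge $R$. So a chain with more than one cell lies in $R$ or in $[b,b']\times[d,d']\subseteq R'$. The permutations that have such a chain are $123$, $213$ and $132$, and all three lie in $D$. Their values of $(\inc,\dec)$ are $(2,1)$, $(1,2)$ and $(1,2)$. Any other member of $L_D(S,T)$ has the value $(1,1)$.
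\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We saw in Section 4 that (a) implies (b). Clearly (b) implies (c), and (c) implies (a) by Lemma \ref{dent}.
\end{proof}

For Theorem \ref{ineq} we compare two initial ideals of one determinantal ideal. Commutative algebra was applied to chains in fillings by Jonsson and Welker \cite{JW}, and Khoroshkin \cite{Kh} has used the diagonal and antidiagonal term orders to compare transversals of Ferrers diagrams.

Fix $k\ge2$, and take a variable $x_{ij}$ for each cell. For a diagram $D$, let $\mathbb Q[D]$ be the polynomial ring in its variables. Let $G(D)$ be the set of $k\times k$ minors of the matrices $(x_{ij})_{(i,j)\in R}$, where $R$ runs over the rectangles contained in $D$. Order monomials lexicographically, listing the variables by rows from top to bottom and within each row from left to right. The leading monomials of the members of $G(D)$ are then the products over the decreasing chains of length $k$ in $D$.

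We use the classical theorem that $G(D)$ is a Gr\"obner basis of the ideal it generates when $D$ is a rectangle \cite{Na,St}. As in \cite{JK}, a diagram is a \emph{skew shape} if it contains $[i,i']\times[j,j']$ whenever it contains $(i',j)$ and $(i,j')$ with $i<i'$ and $j<j'$.

\begin{proposition}\label{groebner}
If $D$ has no falling overlap, then $G(D)$ is a Gr\"obner basis of the ideal it generates.
\end{proposition}

\begin{proof}
We begin with two special cases.

\smallskip
\noindent Case 1: $D$ is a skew shape. This case is well known from the theory of ladder determinantal ideals \cite{Na}. A nonzero member of the ideal $(G(D))$ lies in the ideal of $k\times k$ minors of a rectangle containing $D$. So its leading monomial is divisible by the decreasing diagonal of one of these minors. The cells of this diagonal lie in $D$. Since $D$ is a skew shape, the minor belongs to $G(D)$.

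\smallskip
\noindent Case 2: $D=R\cup R'$ with $R\succeq R'$. Permute the rows within $I_R$ and the columns within $J_{R'}$ so that $R$ and $R'$ become rectangles with the same top left cell. Their union $D'$ is a skew shape. Every rectangle contained in $D$ lies in $R$ or in $R'$, and the corresponding statement holds for $D'$. Hence the graded rings $\mathbb Q[D]/(G(D))$ and $\mathbb Q[D']/(G(D'))$ are isomorphic.

Apply Corollary \ref{permute}, in the Hecke setting, to the mirror images of these two pairs of rectangles. It shows that, for every $m$, the diagrams $D$ and $D'$ have equally many fillings with $m$ cells and $\dec<k$. Grouping monomials by their supports, we see that $\mathbb Q[D]$ and $\mathbb Q[D']$ have equally many monomials with $\dec<k$ in each degree. By Case 1, these numbers give the Hilbert function of $\mathbb Q[D']/(G(D'))$, and hence that of $\mathbb Q[D]/(G(D))$. So the leading monomials of $G(D)$ generate the initial ideal.

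\smallskip
For a general $D$ we use Buchberger's criterion. Let $p,q\in G(D)$ be minors taken from maximal rectangles $R$ and $R'$. If $R$ and $R'$ are disjoint, the leading monomials of $p$ and $q$ are coprime, so their $S$-polynomial reduces to zero. Otherwise $R$ and $R'$ are comparable or form a rising overlap. In the latter event, $R\cup R'$ is a rectangle with blocks removed from its top left and bottom right corners, so it is a skew shape. By the two cases above, $G(R\cup R')$ is a Gr\"obner basis. It contains $p$ and $q$ and is contained in $G(D)$. Hence the $S$-polynomial of $p$ and $q$ has a standard representation in terms of $G(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
If $D$ has a falling overlap, Lemma \ref{dent} shows that (b) fails for $k=2$.

Assume (a). The case $k=1$ is trivial, so let $k\ge2$. Identify nonnegative integer fillings of $D$ with monomials. The ideal $(G(D))$ is homogeneous for the grading by row sums and column sums. Consider the component of $\mathbb Q[D]/(G(D))$ with the prescribed sums. By Proposition \ref{groebner}, the fillings with these sums and with $\dec<k$ form a basis of it.

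Now use the lexicographic order in which the rows are listed from bottom to top. The leading monomials of the members of $G(D)$ become the increasing chains of length $k$. By the division algorithm, the fillings with the prescribed sums and with $\inc<k$ span the same component. A spanning set is at least as large as a basis, which proves (b).
\end{proof}

A skew shape has no falling overlap. Indeed, the top left cell of the upper rectangle and the bottom right cell of the lower one would span a larger rectangle inside the shape. So Theorem \ref{ineq} applies to every skew shape, and taking all row and column sums equal to $1$ gives the conjecture of Jel\'{\i}nek and Karpilovskij \cite{JK}.

\end{document}
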